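\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{hypothesisA}{Hypothesis A}
\newtheorem*{hypothesisB}{Hypothesis B}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title[Simple loops on 2-bridge spheres in Dehn fillings]
{Homotopy classes of simple loops on 2-bridge spheres in Dehn fillings of 2-bridge links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57K10, 20F06}

\begin{abstract}
Lee and Sakuma classified the essential simple loops on a 2-bridge sphere up to homotopy in the link complement. We show that, for every hyperbolic 2-bridge link, their classification remains valid in each manifold or orbifold Dehn filling whose filling curves have intersection number at least $7$ with two explicit longitudes. For the figure-eight knot we require $11$ in place of $7$. In particular, the classification survives when the meridians are given any finite order of at least this size.
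\end{abstract}
\maketitle

\section{Introduction}

Consider a hyperbolic 2-bridge link $K\subset S^3$, and write $S$ for the part of a 2-bridge sphere lying in $S^3-K$. Lee and Sakuma determined which essential simple loops on $S$ are null-homotopic in $S^3-K$ \cite{LS0}, and which pairs of them are homotopic \cite{LS1,LS2,LS3}. The paper \cite{LS2} settles the slopes $n/(2n+1)$ and $(n+1)/(3n+2)$, and \cite{LS3} completes the classification. They obtained parallel results for the even Heckoid orbifolds \cite{LSH}, whose groups map onto the link group.

The aim of this paper is to prove that the loops stay distinct in quotients of the link group, namely after Dehn filling. By Thurston's Dehn filling theorem, finitely many closed geodesics stay distinct in all sufficiently long fillings, but the threshold depends on the link and on the geodesics. (See \cite{IMT} for the set of fillings that kill a given element.) Our threshold is one small constant, which serves for all simple loops on $S$ and all hyperbolic 2-bridge links. The fillings covered include closed manifolds, and also orbifolds with singular set $K$, which form one of the families in the recent classification of Kleinian groups generated by two elliptics of even order \cite{MS}. As in \cite{LS2}, the figure-eight knot needs extra work.

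Here is the plan of the paper. Section~\ref{sec:results} states the results. Section~\ref{sec:lemmas} introduces Hypotheses~A and B, which describe a minimal counterexample, and derives an Euler characteristic estimate from them. Main Theorem~\ref{main} is proved in Section~\ref{sec:general} for links other than the figure-eight knot, and in Section~\ref{sec:eight} for that knot. Section~\ref{sec:last} contains the proofs of Theorems~\ref{powers} and~\ref{null}.

\section{Main results}\label{sec:results}

We follow the notation of \cite{LS1}. Thus $S=(\RR^2-\ZZ^2)/H$, where $H$ is generated by the $\pi$-rotations about lattice points, and $\alpha_s$ is the image of a line of slope $s$. The link $K(r)$ has group $G(K(r))=\pi_1(S)/\langle\langle\alpha_\infty,\alpha_r\rangle\rangle$. We always assume that $K(r)$ is hyperbolic, so that, up to mirror image,
\[
r=q/p,\qquad \gcd(p,q)=1,\qquad 2\le q<p/2 .
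\]
Let $r_1=q_1/p_1<r<r_2=q_2/p_2$ be the Farey neighbors of $r$ with $(p,q)=(p_1,q_1)+(p_2,q_2)$. Then $0<r_1<r_2\le 1/2$, and $r_2=1/2$ exactly when $p=2q+1$. Put
\[
I(r)=\QQ\cap([0,r_1]\cup[r_2,1]).
\]
In $S^3-K(r)$, every $\alpha_s$ is null-homotopic or homotopic to a loop with slope in $I(r)$ (see \cite{ORS} and \cite[Lemma~7.1]{LS0}). We shall use the following known result.

\begin{theorem}[Lee--Sakuma \cite{LS0,LS2,LS3}]\label{known}
Let $s,s'\in I(r)$ be distinct. In $S^3-K(r)$ the following hold.
\begin{enumerate}
\item $\alpha_s$ is not null-homotopic.
\item The unoriented loops $\alpha_s,\alpha_{s'}$ are homotopic exactly when $r=3/8$ and $\{s,s'\}$ is $\{1/6,3/10\}$ or $\{3/4,5/12\}$.
\item $\alpha_s$ is peripheral exactly when $(r,s)$ is $(\frac{k}{2k+1},\frac{k+1}{2k+1})$ or $(\frac{2}{2k+1},\frac{1}{2k+1})$ with $k\ge2$.
\end{enumerate}
\end{theorem}

A \emph{filling} $\gamma$ assigns to each boundary torus $T$ of the link exterior a class $\gamma_T\in H_1(T)$, which may be zero or imprimitive. It defines an orbifold $M(r;\gamma)$, whose fundamental group $G(r;\gamma)$ is the quotient of $G(K(r))$ by the normal closure of the $\gamma_T$. Homotopy in $M(r;\gamma)$ means conjugacy in $G(r;\gamma)$.

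\begin{question}
For which fillings $\gamma$ does Theorem~\ref{known} remain true in $M(r;\gamma)$?
\end{question}

Push the upper and lower bridges onto the bridge sphere, where they become arcs of slopes $\infty$ and $r$. These arcs cut a small circle about each puncture into two \emph{quadrants}. The quadrant of \emph{type} $1$ consists of the directions of slope less than $r$, and that of \emph{type} $2$ of the directions of slope greater than $r$. By following the arcs, and passing each puncture through its quadrant of type $i$, one obtains a longitude $\lambda_i$ on each torus $T$. We call $\gamma$ \emph{admissible} if every nonzero $\gamma_T$ satisfies
\[
|\gamma_T\cdot\lambda_1|\ge N(r),\quad |\gamma_T\cdot\lambda_2|\ge N(r),
\qquad\text{where }
N(r)=\begin{cases}7&(r\ne2/5),\\ 11&(r=2/5).\end{cases}
\]

\begin{maintheorem}\label{main}
Let $\gamma$ be an admissible filling of a hyperbolic $2$-bridge link $K(r)$, and let $s,s'\in I(r)$ be distinct. The unoriented loops $\alpha_s$ and $\alpha_{s'}$ are homotopic in $M(r;\gamma)$ exactly when $r=3/8$ and $\{s,s'\}$ is $\{1/6,3/10\}$ or $\{3/4,5/12\}$.

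In particular, this holds in every orbifold with underlying space $S^3$ and singular set $K(r)$ whose indices are at least $N(r)$.
\end{maintheorem}

\begin{remark}
The case $\gamma=0$ is Theorem~\ref{known}(2), which contains both main theorems of \cite{LS2}. We do not claim that $7$ and $11$ are optimal, but the statement fails with $4$. Indeed, for $r=2/5$ we shall see that $\alpha_{3/5}=\lambda_1$, $\alpha_{1/5}=\lambda_2$ and $\lambda_1=\lambda_2\pm4\mu$, where $\mu$ is the meridian. So these two loops become homotopic in the orbifold of index $4$.
\end{remark}

A homotopy in $M(r;\gamma)$ gives a planar surface mapping to $S$. We estimate its Euler characteristic twice, by cutting $S$ along the arcs of slope $\infty$ and along those of slope $r$, and we add the two estimates. The outcome is that the filling relations are not needed, so that Theorem~\ref{known} applies. Counting on planar surfaces in this way goes back to work such as \cite{GL,La}, and Lemma~\ref{regions}(4) below is a form of the condition $T(4)$ of \cite{LS0}. One case for the figure-eight knot uses the cone construction of \cite{MoS,FM}. The same argument yields two further results.

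\begin{theorem}\label{powers}
Let $\gamma$ be admissible, let $s,s'\in I(r)$, and let $i,j$ be nonzero integers.
\begin{enumerate}
\item $\alpha_s$ has infinite order in $G(r;\gamma)$.
\item If $\alpha_s$ is not peripheral in $S^3-K(r)$, then $\alpha_s^i$ is not conjugate in $G(r;\gamma)$ into the image of a peripheral subgroup.
\item If neither $\alpha_s$ nor $\alpha_{s'}$ is peripheral, then $\alpha_s^i$ and $\alpha_{s'}^j$ are conjugate in $G(r;\gamma)$ only if they are conjugate in $G(K(r))$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{null}
Let $\gamma$ be admissible and $s\in\QQ\cup\{\infty\}$. Then $\alpha_s$ is null-homotopic in $M(r;\gamma)$ if and only if it is null-homotopic in $S^3-K(r)$.
\end{theorem}

\section{Technical lemmas}\label{sec:lemmas}

An element of $\mathrm{GL}(2,\ZZ)$ taking $r$ to $\infty$ and $\{r_1,r_2\}$ to $\{0,1\}$ takes $I(r)\cup\{\infty\}$ into $[0,1]$. It presents the same link with its two tangles interchanged, and it respects $I(r)$, the pair $\{\lambda_1,\lambda_2\}$, and admissibility. We call it the \emph{exchange}. It can be chosen to turn $r=k/(2k+1)$ into $2/(2k+1)$. For $r=2/5$ it is then $s\mapsto(2s-1)/(5s-2)$, which interchanges $[0,1/3]$ with $[1/2,1]$ and $\lambda_1$ with $\lambda_2$.

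\subsection{The peripheral graph}
Replace the punctures of $S$ by boundary circles, and let $\tilde S$ be the universal cover. A segment from a lattice point $z$ to $z+(0,1)$ is a \emph{vertical edge}, and one from $z$ to $z+(p,q)$ is a \emph{horizontal edge}. We use the same words in $S$ and $\tilde S$, and refer to vertical and horizontal as the two \emph{kinds}.

Let $\Gamma$ be the abstract trivalent graph formed by the eight quadrants and the four edges of $S$; intersections between edges are ignored. An edge, taken twice, and the two circles at its ends form a \emph{hexagon}, homotopic in $S$ to $\alpha_\infty$ or $\alpha_r$. Removing the upper and lower tunnels from the link exterior leaves $S\times[0,1]$. Hence the boundary tori are obtained from $\Gamma$ by filling in the four hexagons, whose centers are the ends of the tunnels, and $\Gamma\to S$ induces the peripheral inclusions.

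Orient the circles coherently as meridians on each torus. For a path $c$ in $\Gamma$, let $\xi(c)$ be the algebraic number of times it runs through quadrants of type $1$. This vanishes on the hexagons and on $\lambda_2$, and $\xi(\mu)=1$. So
\begin{equation}\label{xi}
|\xi(c)|=|c\cdot\lambda_2|\qquad(c\in H_1(T)).
\end{equation}

\medskip\noindent\emph{Strips and corners.}
The vertical edges cut $\tilde S$ into \emph{vertical strips}, each a copy of some $\{i\le x\le i+1\}$. The two \emph{borders} of a strip cover hexagons. Give the lattice point $(x,y)$ the \emph{position} $2y-x$, and give a vertical edge the position of its midpoint. Along a border, a quadrant at a lattice point of position $n$ spans the interval from $n$, where its horizontal edge is attached, to $n\pm1$. Each lattice point is \emph{opposite} the edge of the other border with the same position. A segment with slope in $(0,1)$ issuing from a lattice point leaves the strip through the opposite edge.

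A \emph{vertical letter} of a path is a point where it crosses a vertical edge. A \emph{corner} is the part between two successive letters. Its \emph{displacement} is the difference of the two positions, and its \emph{length} is the absolute value of this. Its \emph{rise} at one of its letters is the displacement measured from that letter, with the sign reversed if the corner lies to the left of the letter. The rise is invariant under $H$. A letter is \emph{steep} if both adjacent corners have positive rise there.

A line with slope in $[0,1]$ has only corners of rise $\pm1$, written $+$ and $-$. It has steep letters exactly when its slope exceeds $1/2$, and in that case no two successive corners are $-$. A horizontal edge has $p-1$ vertical letters. The rises $\epsilon_1,\dots,\epsilon_{p-2}$ between them read the same from both ends, begin with $-$, and include $q-1\ge1$ signs $+$, no two of which are adjacent.

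Horizontal strips, letters, corners and lengths are defined through the exchange. Rises and steepness will be needed only for the vertical kind, except in the symmetric Lemma~\ref{trees}.

\medskip\noindent\emph{Moves.}
Paths in $\Gamma$ will be reduced, and will be closed or run between midpoints of quadrants. Such a path passes from each quadrant to the next by a \emph{move} at an edge, and vertical and horizontal moves alternate. There are three sorts of move:
\begin{itemize}
\item a \emph{crossing} stays on the circle and passes the end of the edge;
\item a \emph{U-move} runs along the edge and stays on one side of it;
\item a \emph{Z-move} runs along the edge and changes sides.
\end{itemize}
Crossings and U-moves are called \emph{turns}. A turn changes the type of the quadrant, and a Z-move preserves it. A Z-move runs through its two quadrants in the same meridional direction. Since $\lambda_1$ consists of Z-moves, \eqref{xi} gives $|\lambda_1\cdot\lambda_2|=4$ for a knot.

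Push the path slightly into the interior of $S$. A vertical crossing or Z-move then has one vertical letter, called an \emph{own} letter. A horizontal U- or Z-move has $p-1$ vertical letters, called \emph{foreign}. The other two moves have none. A corner containing quadrants runs monotonically along a border, and its length is the number of these quadrants. The same holds with the kinds interchanged. Note that the own letter of a vertical Z-move between quadrants of type $1$ is steep.

The components of the pullback of $\Gamma$ to $\tilde S$ will be called \emph{trees}. The name is justified by the next lemma.

\begin{lemma}\label{trees}
\begin{enumerate}
\item A path in a tree crosses no edge twice. If it begins and ends in the same strip, it stays on one border. In particular, the two borders of a strip lie in different trees.
\item Two distinct trees border at most one common strip, counting both kinds.
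\end{enumerate}
\end{lemma}

\begin{proof}
(1) No corner has length $0$. So the letters of either kind describe a geodesic in the simplicial tree dual to the strips of that kind.

(2) By the exchange we may assume that a common strip $\Sigma$ is vertical. Suppose there is another. If it is vertical, the paths to it from $\Sigma$ in the two trees have the same vertical letters. If it is horizontal, paths from $\Sigma$ running far along its two borders share arbitrarily many initial vertical letters. In both cases the first letter is foreign for one path, which therefore runs along a horizontal edge, and the paths share at least $p-1$ letters. This path has rises $\epsilon_1,\dots,\epsilon_{p-2}$. For the other path the first letter is own. After a corner of rise $\epsilon_1$ it reaches a foreign letter, so its rises are $\epsilon_1,\epsilon_1,\epsilon_2,\dots,\epsilon_{p-3}$. Hence all $\epsilon_i$ are equal, which is false.
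\end{proof}

On each tree, $\xi$ integrates to a function which is constant on edges. On a border this function ranges over an interval of length $1$. We call the midpoint of that interval the \emph{value} of the border. It is attained at the midpoints of the quadrants of type~$1$.

Let $\ell\subset\tilde S$ be a lift of $\alpha_s$ with $1/2<s\le1$. A \emph{contact edge} of $\ell$ is a vertical edge at which $\ell$ has a steep letter.

\begin{lemma}\label{lines}
\begin{enumerate}
\item If $p\ne2q+1$, a tree contains at most one contact edge of $\ell$. If $r=2/5$, the contact edges in a tree are successive contact edges of $\ell$. Two successive ones lie in the same tree exactly when the corners between them are $+-+-+$. They are then joined by half of a lift of $\lambda_1$, and their $\xi$-values differ by $2$.
\item Let $z$ be an end of a contact edge, and let $e$ be the horizontal edge at $z$ separated from it by one quadrant of type $1$. Then $\ell$ crosses $e$. In each horizontal strip adjacent to $e$, the other edge crossed by $\ell$ is opposite $z$, with one possible exception: if $p=2q+1$, then in the strip whose quadrant at $z$ next to $e$ has type $2$, it may be opposite the other end of $e$.
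\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\ell$ crosses two vertical edges of a tree, then between them it has the same letters as a path in the tree. All its corners have length $1$, so own letters alternate with passages along horizontal edges. As $\ell$ has no two successive signs $-$, the $\epsilon_i$ alternate, which means $p=2q+1$. For the same reason each block $\epsilon_1,\dots,\epsilon_{p-2}$ is preceded and followed by $+$. So the path uses only quadrants of type $1$ and follows $\lambda_1$. Conversely, this sequence of rises determines the sequence of edges crossed.

(2) By symmetry let $z=(0,0)$ be the upper end. The line passes below $z$ and above $(1,0)$, hence above all lattice points $(x,y)$ with $y\ge0$ and $x\ge2y+1$. So it crosses $e$ in the plane, and the triangle bounded by $\ell$, $e$ and the contact edge contains no lattice point except $z$. Thus $\ell$ crosses $e$ in $\tilde S$. The lattice points opposite $e$ are $(p_1,q_1)$ and $(p_2,q_2)$. If $r_i<1/2$, the line passes above $(p_i,q_i)$, and therefore through the edge opposite $z$.
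\end{proof}

\subsection{Hypothesis A}
A \emph{diagram} is a compact connected planar surface $P$ with a map to $S$, each boundary component of which is one of the following:
\begin{itemize}
\item a \emph{hole}, which represents $\alpha_\infty^{\pm1}$ or $\alpha_r^{\pm1}$;
\item a \emph{cusp}, which comes with a factorization through $\Gamma$ and has nonzero class in the corresponding $H_1(T)$;
\item an \emph{$\alpha$-curve}, which represents $\alpha_s^i$ with $i\ne0$, $s\in I(r)$ and $\alpha_s$ not peripheral.
\end{itemize}
A cusp is \emph{filled} if its class is a multiple of $\gamma_T$. The other cusps and the $\alpha$-curves are \emph{free}. A diagram is \emph{bad} if it has exactly one free component, or if it has exactly two and these are neither
\begin{itemize}
\item cusps on one torus $T$ whose classes add up to a multiple of $\gamma_T$, nor
\item $\alpha$-curves which cobound a singular annulus in $S^3-K(r)$.
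\end{itemize}
The kernel of $\pi_1(S)\to G(r;\gamma)$ is normally generated by $\alpha_\infty$, $\alpha_r$ and loops in $\Gamma$ representing the $\gamma_T$. So a null-homotopy or a homotopy of free curves in $M(r;\gamma)$ gives a diagram with those free components.

\begin{lemma}\label{reduction}
Each peripheral $\alpha_s$ with $s\in I(r)$ is homotopic to $\lambda_1$ or $\lambda_2$. If $\gamma$ is admissible and there is no bad diagram, then Main Theorem~\ref{main} holds for $\gamma$.
\end{lemma}

\begin{proof}
For $p=2q+1$, a line of slope $(q+1)/p$ has periodic rises $(+-)^q+$, and so has $\lambda_1$. Hence $\alpha_{(q+1)/p}=\lambda_1$. The other case of Theorem~\ref{known}(3) follows by the exchange.

Suppose that $\alpha_s$ and $\alpha_{s'}$ are homotopic in $M(r;\gamma)$, and form the resulting diagram, treating a peripheral loop as a cusp. Such a cusp is free by admissibility. Since the diagram is not bad, either the loops are homotopic in $S^3-K(r)$, and Theorem~\ref{known}(2) applies, or both are peripheral. In the latter case $r=2/5$ and $\lambda_1\pm\lambda_2$ is a multiple of $\gamma_T$. This is impossible, since its intersection number with $\lambda_2$ is $\pm4$. The converse implication in Main Theorem~\ref{main} is part of Theorem~\ref{known}(2).
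\end{proof}

\begin{hypothesisA}
The filling $\gamma$ is admissible, and $P$ is a bad diagram for which the numbers of $\alpha$-curves, cusps and holes, in this order, are lexicographically minimal.
\end{hypothesisA}

Arcs in $P$ are properly embedded. An arc with both ends on cusps lifts to a path between two trees. We call it \emph{peripheral} if these trees coincide.

\begin{lemma}\label{minimal}
Under Hypothesis~A the following hold.
\begin{enumerate}
\item $P$ has a filled cusp.
\item Every peripheral arc cuts a disk off $P$.
\item No arc from a cusp to a hole lifts to a path from a tree to the core line of a strip bordered by that tree. No band sum of two holes is null-homotopic in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise $P$ expresses a relation in $G(K(r))$. This group is torsion-free, and the groups $\pi_1(T)$ embed in it as a malnormal family. Together with Theorem~\ref{known}(1), this shows that $P$ is not bad.

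(2) Homotope the arc into $\Gamma$ and cut along it. If a new boundary curve has class $0$, it is a product of conjugates of hexagons, and we replace it by holes. If the arc joins two different cusps, their classes add, and we get a bad diagram with fewer cusps.

So suppose the arc joins a cusp $C$ to itself and splits $P$ into $P_1$ and $P_2$, neither a disk. Both are smaller than $P$, so it suffices to show that one is bad. Let $c_1,c_2$ be the classes of the new curves modulo $\gamma_T$.

If $C$ is free, let $P_1$ contain no other free component of $P$. Then $P_1$ is bad if $c_1\ne0$, and $P_2$ is bad if $c_1=0$.

If $C$ is filled, then $c_1=-c_2$. When $c_1=0$, any $P_i$ containing a free component is bad. When $c_1\ne0$, a $P_i$ containing no free component of $P$ is bad. If each $P_i$ contains one and neither is bad, then the free components of $P$ are cusps on one torus with opposite classes modulo $\gamma_T$, a contradiction.

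(3) In the first case, the band sum along the arc changes the cusp by a hexagon and removes a hole. In the second case, two holes can be replaced by a disk.
\end{proof}

\subsection{Hypothesis B}
A \emph{tunnel arc} is an arc between cusps whose two trees are distinct and border a common strip. The strip is unique by Lemma~\ref{trees}, and it determines the kind of the arc. A \emph{contact arc} is an arc from a cusp to an $\alpha$-curve whose lift joins a tree to a line having a contact edge in that tree.

\begin{hypothesisB}
Hypothesis~A holds, and either $p\ne2q+1$ or $r=2/5$. We fix a maximal system of disjoint, pairwise non-parallel tunnel arcs and contact arcs, and cut $P$ along it into \emph{pieces}.
\end{hypothesisB}

The boundary of a piece $Q$ consists of holes, uncut $\alpha$-curves, uncut cusps, and circles on which subarcs of cusps alternate with \emph{sides}. A \emph{tunnel side} is a copy of a tunnel arc. A \emph{contact side} consists of two copies of contact arcs and the subarc of an $\alpha$-curve between them. The uncut cusps and the subarcs of cusps are the \emph{cusp paths} of $Q$. Their ends are \emph{tunnel ends} or \emph{contact ends}, and the two ends on one side are \emph{partners}.

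Since $\tilde S$ is simply connected, we may replace each side by any path joining its two trees, and then make the cusp paths reduced. Holes and uncut $\alpha$-curves are made straight. We choose the sides as follows.

\medskip\noindent\emph{Contact sides.}
Let $\ell$ be the line belonging to the side. The two trees of the side are distinct. Otherwise, by Lemma~\ref{minimal}(2), $Q$ is a disk with only this side, so two arcs of the system are parallel or $P$ is an annulus between a cusp and an $\alpha$-curve; both are impossible. Each tree contains only finitely many contact edges of $\ell$, by Lemma~\ref{lines}(1) and because the $\alpha$-curve is not peripheral.

In each of the two trees, take the contact edge nearest along $\ell$ to those of the other tree. Let $z$ be its upper or lower end according as the other contact edges lie to the right or to the left, and let $e$ be as in Lemma~\ref{lines}(2). The part of $\ell$ between the two edges $e$ starts in a horizontal strip adjacent to $e$. We let the side end in the quadrant at $z$ next to $e$ in this strip.

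We use two homotopic representatives of the side. When counting vertical letters, it has the letters of $\ell$ strictly between the two contact edges. When counting horizontal letters, it has those of $\ell$ strictly between the two edges $e$.

If one of these two sequences is empty, the two trees border a common strip. By maximality $Q$ is then a disk with this side and one tunnel side, and we call $Q$ \emph{exceptional}. Otherwise the first letter of each kind is opposite $z$, apart from the exception in Lemma~\ref{lines}(2). If that exception occurs we call the end \emph{shifted}. Shifted ends have type $2$ and occur only for $r=2/5$.

\medskip\noindent\emph{Tunnel sides.}
Represent a tunnel side by a segment across its strip, joining lattice points whose positions differ by $1$. It has slope $0$ or $1$ if the side is vertical, and slope $r_1$ or $r_2$ if it is horizontal. Its two end quadrants have the same type and span the same interval of positions. It has no letters of its own kind. It has letters of the other kind, the first and last being opposite its ends.

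Choose these segments so that the total number of U- and Z-moves in the cusp paths is minimal. The \emph{first move} of an end is the move of its cusp path nearest to it. A tunnel end is \emph{short} if it has a first move of the same kind as the side. This move is then a crossing, since otherwise we could slide the end of the segment along the edge and save a U- or Z-move.

\medskip\noindent\emph{Regions.}
Let $Q$ be a non-exceptional piece, and fix a kind. Make $Q\to S$ transverse to the edges of that kind, and remove by a homotopy all circles of the preimage which bound disks. The arcs of the preimage pair off the letters of $\partial Q$, and the preimage cuts $Q$ into \emph{regions}. A region $R$ with $j$ corners has \emph{cost} $j-2\chi(R)$, and
\begin{equation}\label{euler}
-2\chi(Q)=\sum_R\operatorname{cost}(R).
\end{equation}
A corner is \emph{special} if it meets a quadrant of a cusp path, and \emph{ordinary} otherwise. Ordinary corners have length $1$. Each region maps to the annulus complementary to the edges, so the displacements around its boundary add up to $0$. A hole without letters contributes $\pm4$ to this sum.

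\begin{lemma}\label{regions}
Under Hypothesis~B, the following hold in a non-exceptional piece, for either kind.
\begin{enumerate}
\item A corner contains at most one tunnel side. A boundary component without letters is a hole.
\item No two own letters are paired.
\item A region has at most one special corner.
\item A region containing $h\ge1$ holes without letters has no special corner, and its cost is at least $4h$. Every region without a special corner has nonnegative cost.
\item No vertical own letter is paired with a steep letter lying between two ordinary corners.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that a part of $\partial Q$ without letters contains two successive tunnel sides. An arc parallel to both of them is peripheral, so $Q$ is a disk with just these two sides. They cannot come from different arcs of the system, which would be parallel. Nor can they come from one arc, for then some cusp has no letters and hence has class $0$. A closed curve without letters contains an even number of tunnel sides, since each changes the border. So it contains none, and it is a hole.

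(2) The arc pairing them would be peripheral. By Lemma~\ref{minimal}(2) it is parallel into a cusp path, and the lift of this path crosses one edge twice, contrary to Lemma~\ref{trees}(1).

(3) Join quadrants of two special corners by an arc in the region. Its lift lies in a strip bordered by both trees. So the arc is peripheral or is a tunnel arc. In the first case it is parallel into a cusp path. In the second case it is parallel to a tunnel side, which lies in the same strip by Lemma~\ref{trees}(2). In both cases Lemma~\ref{trees}(1) shows that the parallel part of $\partial Q$ has no letters, so the two corners coincide.

(4) By Lemma~\ref{minimal}(3), there is no special corner and the holes have equal displacements. Hence $j\ge4h$, while $\chi(R)\le0$. A disk region with only ordinary corners has $j\ge2$.

(5) Holes, edges and horizontal tunnel sides have no steep letters between ordinary corners. So the steep letter belongs to a line $\ell$ covering an $\alpha$-curve, and the pairing arc yields a contact arc disjoint from the system. By maximality, the letter lies on a contact side, and its edge belongs to one of the two trees of that side. This contradicts the choice of the nearest contact edges.
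\end{proof}

Consider a vertical own letter, and an adjacent region $R$ whose special corner has rise $x\ge0$ at this letter. Say that $R$ is \emph{tight} at the letter in either of two cases:
\begin{itemize}
\item $x=0$ and $R$ is a disk with one corner;
\item $x>0$ and the corner of $R$ at the paired letter is ordinary with rise $+1$.
\end{itemize}
A vertical own letter is \emph{loose} if both its rises are nonnegative and at least one of the two adjacent regions is not tight at it. A contact end is \emph{lossy} if it is shifted and either
\begin{itemize}
\item its first move is a horizontal U-move, or
\item its cusp path has no move and ends on a horizontal tunnel side, where the partner is not short and has a first move.
\end{itemize}

For a piece $Q$, let $t,c,h$ be the numbers of tunnel ends, contact ends and holes, and put
\[
E(Q)=-4\chi(Q)+t+2c-4h .
\]

\begin{lemma}\label{count}
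Let $Q$ be a non-exceptional piece with $\tau$ turns, $\beta$ loose letters, $l$ lossy ends, and $\nu$ tunnel sides having no short end. Then
\[
E(Q)\ge\tau+c+2\nu+2\beta-2l .
\]
Moreover, if a vertical own letter is adjacent to a quadrant of type $1$ which is not the quadrant of a short end, then the corner containing this quadrant has positive rise at the letter.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $R$ have a special corner of length $x$. We claim that its cost is at least $x-1+2d$, where $d$ is the number of own letters of this corner at which the rise is nonnegative and $R$ is not tight. (For the horizontal kind put $d=0$.)

If $x=0$, then $j$ is odd. Both letters lie on one edge, so at most one is own, and the claim follows. If $x>0$, let $b$ be the number of ordinary corners whose displacement has the same sign as that of the special corner. Then $j-1=x+2b$, and the cost is $x-1+2b+2(1-\chi(R))$. At a letter counted by $d$, the corner at the paired letter is either counted by $b$ or is the special corner itself. If $R$ is a disk, the total displacement $0$ excludes the latter, and also prevents two letters from giving the same corner; so $b\ge d$. If $R$ is not a disk, we need only $b\ge1$ when $d=2$, and this follows from Lemma~\ref{regions}(2).

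\emph{Step 2.} We claim that the sum of $(\text{length}-1)$ over the special corners of both kinds is at least $\tau-t-c+2\nu-2l$.

Pretend first that at every end, and for both kinds, the side arrives through the opposite edge. Each turn lies inside a corner of exactly one kind, and a Z-move lies inside none. The length of a corner is its number of quadrants, except that each end quadrant fails to be traversed for exactly one kind. (A path without moves gives two corners of length $0$.) So the sum is $\tau-t-c$.

In reality a tunnel side joins two of these corners into one. Let their lengths be $x_1$ and $x_2$; a short end has $x_i=1$. The two end quadrants span the same interval, and the lattice point of each has the position of the edge bounding the other. So the true length is
\[
\begin{cases}
x_1+x_2+1&\text{if neither end is short,}\\
x_2&\text{if only the first end is short,}\\
1&\text{if both ends are short.}
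\end{cases}
\]
This adds $2\nu$ to the sum. Seen from its outer letter, the corner of an end which is not short keeps its direction and does not get shorter. This proves the last assertion of the lemma, since a corner that leaves an own letter through a quadrant of type $1$ has positive rise.

Finally, a shifted end moves one end of a horizontal corner by $2$, in the direction from $z$ toward $e$. By parity, this cannot shorten a corner of length at most $1$. A longer corner is shortened, by at most $2$, only if it sets out in that same direction. This happens only at a lossy end.

Now add \eqref{euler} for the two kinds, and apply Lemma~\ref{regions} and Steps 1 and 2. Each hole is without letters for exactly one kind.
\end{proof}

Give a tunnel end the value of its border in the strip of the side, and give a contact end the value of $\xi$ on its chosen contact edge. For a cusp path $\pi$, let $\Delta(\pi)$ be the absolute difference between the values at its two ends. If $\pi$ is closed, let $\Delta(\pi)=|\xi(\pi)|$. Let $l(\pi)$ be the number of its lossy ends.

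\begin{proposition}\label{estimate}
Under Hypothesis~B, there are weights $w(\pi)\ge0$ on the cusp paths such that:
\begin{enumerate}
\item $\sum_{\pi\subset\partial Q}w(\pi)\le E(Q)$ for each piece $Q$;
\item $w(\pi)\ge\frac23(\Delta(\pi)-l(\pi))$;
\item $w(\pi)>0$ if $\pi$ has a contact end.
\end{enumerate}
\end{proposition}

\begin{proof}
An exceptional piece has $E(Q)=2$, and we give each of its two cusp paths weight $1$. The relevant border contains the contact edge or the edge $e$, so $\Delta\le3/2$.

Let $Q$ be non-exceptional. A quadrant of $\pi$ is \emph{inner} if it is not an end quadrant. A tunnel end is \emph{idle} if $\pi$ has no move and either its quadrant has type $1$, or its side is vertical and the other end of $\pi$ is a contact end. Define $w(\pi)$ by counting
\begin{itemize}
\item $2/3$ for each inner quadrant of type $1$,
\item $1/3$ for each tunnel end which is not idle,
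\item $2/3$ for each contact end which is not lossy.
\end{itemize}
On an end quadrant, $\xi$ is within $1/2$ of the value of a tunnel end, and within $1$ of the value of a contact end. A path with an idle end has $\Delta=0$ if both ends are tunnel ends, and $\Delta\le1$ otherwise. This gives (2).

For (3) we may assume that the contact end is lossy. Then either $\pi$ has no move and its other end is a tunnel end which is not idle, or the second quadrant of $\pi$ has type $1$. That quadrant is inner, or belongs to a tunnel end which is not idle, or belongs to a contact end which is not shifted. In each case $w(\pi)>0$.

For (1), Lemma~\ref{count} supplies one unit for each turn and each contact end, and two units for each loose letter and each tunnel side without a short end.

A contact end which is not lossy pays its weight with its own unit. A lossy end pays its loss of $2$ with its own unit, together with the unit of its U-move or one unit of the tunnel side in its definition. No U-move or side is used twice in this way.

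Charge each inner quadrant of type $1$ to the adjacent vertical move. Charge each tunnel end which is not idle according to the first of the following rules that applies.
\begin{enumerate}
\item[(a)] If its side has no short end, charge the side, which has at least one unit left.
\item[(b)] Charge its own first move if the end is short, or if the side is horizontal and the end has type $1$, or if the side is vertical and the first move is a crossing.
\item[(c)] Otherwise call the end \emph{dependent}, and charge the first move of its partner, which is short.
\end{enumerate}
Horizontal U- and Z-moves are never charged. A vertical Z-move is charged only if its quadrants have type $1$, and then at most $4/3$. It is not the first move of a short end, so both its rises are positive by Lemma~\ref{count}. Its letter is therefore loose by Lemma~\ref{regions}(5), and this covers the charge.

A turn is charged at most $4/3$. The dependent ends on horizontal sides have type $2$, whereas the two quadrants of a turn have different types. So a charge above $1$ occurs only for a vertical crossing, in one of two cases. We show that its letter is loose in both.

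Observe first that a dependent end on a vertical side either starts with a horizontal U- or Z-move, or has no move and is followed by a horizontal tunnel side, by Lemma~\ref{regions}(1). The latter is possible only for type $2$. So the corner containing the vertical side has length $0$. It ends at the first letter of a segment of slope $r$ or $r_2$ issuing from a lattice point. If its region is tight, the letter of the crossing is paired with this first letter.

\medskip\noindent{\bf Case 1.} {\it The crossing leads from a short end with dependent partner to an inner quadrant of type $1$.}

The two rises are $0$ and positive. If both regions were tight, the segment would have an ordinary corner of rise $+1$ just after its first letter. This is impossible, as its slope is at most $1/2$.

\medskip\noindent{\bf Case 2.} {\it The crossing is the only move of its path, both ends are short, and both partners are dependent.}

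Both rises are $0$. If both regions were tight, the paired letter would lie between two special corners. But one partner has type $1$, so this letter is the first of the $p-1\ge2$ letters of a horizontal edge, and it is followed by an ordinary corner.
\end{proof}

\section{Proof of Main Theorem~\ref{main} for $K(r)$ with $r\ne2/5$}\label{sec:general}

By Lemma~\ref{reduction}, it is enough to derive a contradiction from Hypothesis~A. If $r=k/(2k+1)$ with $k\ge3$, we apply the exchange. So we may assume that $p\ne2q+1$ and that Hypothesis~B holds.

Let $P$ have $h$ holes and $m$ filled cusps. Cutting along an arc raises the Euler characteristic by $1$, and creates four tunnel ends or two contact ends. Since $P$ has at most two free components, Proposition~\ref{estimate}(1) gives
\begin{equation}\label{total}
\sum_\pi w(\pi)\le\sum_QE(Q)=-4\chi(P)-4h\le4m .
\end{equation}

For a cusp $C$, let $w(C)$ be the sum of the weights of its cusp paths. Wherever $C$ is cut, the two resulting ends have the same value. This follows from Lemma~\ref{trees}(2) for a tunnel arc, and from Lemma~\ref{lines}(1) for a contact arc. There are no lossy ends. Hence Proposition~\ref{estimate}(2) and \eqref{xi} give, for every filled cusp,
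\begin{equation}\label{cusp}
w(C)\ge\tfrac23|\xi(C)|\ge\tfrac23|\gamma_T\cdot\lambda_2|\ge\tfrac{14}{3}>4 .
\end{equation}
Since $m\ge1$ by Lemma~\ref{minimal}(1), this contradicts \eqref{total}.

The last sentence of Main Theorem~\ref{main} follows because $|n\mu\cdot\lambda_i|=n$. \qed

\section{Proof of Main Theorem~\ref{main} for $K(2/5)$}\label{sec:eight}

Let $r=2/5$ and assume Hypothesis~B. Inequality \eqref{total} still holds, and so does \eqref{cusp} for a filled cusp which meets no contact arc of the system. We derive a contradiction in three cases.

\medskip\noindent{\bf Case 1.} {\it Possibly after the exchange, no $\alpha$-curve has slope greater than $1/2$.}
\medskip

There are no contact arcs, so the argument of Section~\ref{sec:general} applies.

\medskip
Outside Case~1, $P$ has two $\alpha$-curves. One has slope $s>1/2$. The other has slope $s'\le1/3$, which the exchange takes to a slope greater than $1/2$.

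\medskip\noindent{\bf Case 2.} {\it Possibly after the exchange, no tree contains three contact edges of a lift of $\alpha_s$.}
\medskip

Suppose that a filled cusp $C$ meets exactly one contact arc of the system. The values of the two resulting ends differ by at most $2$, by Lemma~\ref{lines}(1), and at most two ends on $C$ are lossy. So
\[
w(C)\ge\tfrac23(11-2-2)>4 .
\]
In view of \eqref{total}, some cusp $C$ must therefore meet two contact arcs. Both run to the $\alpha$-curve of slope $s$, so together they separate $P$. Let $D$ be the part not containing the other $\alpha$-curve, and choose $C$ and the arcs so that $D$ is minimal. Then each of the $m'$ cusps lying entirely in $D$ meets at most one contact arc, and has weight greater than $4$.

If $D$ has $h'$ holes, then $\chi(D)=1-h'-m'$. Its outer boundary carries two contact ends, so
\[
\sum_{Q\subset D}E(Q)=-4\chi(D)+4-4h'=4m' .
\]
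But the part of $C$ in $D$ has positive weight by Proposition~\ref{estimate}(3). Hence the total weight in $D$ exceeds $4m'$, contrary to Proposition~\ref{estimate}(1).

\medskip\noindent{\bf Case 3.} {\it Some tree contains three contact edges of a lift of $\alpha_s$, and the same holds for $\alpha_{s'}$ after the exchange.}
\medskip

Let $\ell$ be a lift of $\alpha_s$, and record the number $j$ of signs $-$ between each two successive steep letters. The resulting cyclic sequence contains $(2,2)$, and it is the sequence $CT(s)$ of \cite{LS1}. By \cite[Lemma~3.8 and Corollary~3.14]{LS1}, such a sequence either has just two terms, which are equal, or takes two consecutive values, one of which never occurs twice in succession. The first alternative gives the peripheral slope $3/5$. So, apart from terms $2$, the sequence has isolated terms $1$ or $3$.

Thus $\ell$ passes through a periodic chain of trees, each containing some number $L\ge2$ of contact edges. Between successive trees, the two lattice points $z$ of Lemma~\ref{lines}(2) differ by $(2j+1,j)$ with $j=1$ or $3$. So $5y-2x$ changes by $\pm1$, and the two edges $e$ carry successive horizontal letters of $\ell$. Hence successive trees border a common horizontal strip adjacent to these edges. In other words, $\alpha_s$ is represented by a chain of copies of the lower tunnel, joined by paths on the boundary torus.

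We use the following standard facts about the figure-eight knot \cite{Th,SW}. The two tunnels are the two edges of its triangulation by regular ideal tetrahedra, and each lift of an edge passes directly from one maximal horoball into another. On the maximal horosphere, the meridian is the translation $(1,0)$ and the preferred longitude is $(0,2\sqrt3)$. The exchange is a symmetry of the knot, and it interchanges $\lambda_1$ and $\lambda_2=\lambda_1\pm4\mu$. Hence $\lambda_1,\lambda_2$ are $(\pm2,2\sqrt3)$.

The translation of the plane by $(5,3)$ induces a symmetry of the knot which preserves both tunnels. It has a lift which commutes with $\mu$, advances $\lambda_1$ by one horizontal edge, and has square $\lambda_1$. By Mostow rigidity this lift acts on the horosphere as the translation $\lambda_1/2$. The two hexagons adjacent to an edge differ by $\mu$. So, at each horoball of the chain, the incoming and outgoing tunnels differ by a translation
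\[
v=\tfrac L2\lambda_1+\varepsilon\mu,\qquad L\ge2,\quad|\varepsilon|\le1 .
\]
We have $|v|\ge2\sqrt3$, and $|x\mu+y\lambda_1|\ge\frac{\sqrt3}2|x|$ for all real $x,y$. Since $\gamma_T\neq0$ by Lemma~\ref{minimal}(1), admissibility gives
\begin{equation}\label{far}
|\gamma_T|\ge\tfrac{11\sqrt3}{2},\qquad |v+n\gamma_T|\ge2\sqrt3\quad(n\in\ZZ).
\end{equation}

We now apply the cone construction of \cite{MoS,FM}. By the minimality of $P$, there is no bad diagram without $\alpha$-curves. So the kernel of $\pi_1(T)\to G(r;\gamma)$ is generated by $\gamma_T$. Remove from $\HH^3$ the maximal horoballs, shrunk very slightly, and divide by the normal closure of $\gamma_T$. The boundary components are cylinders $\RR^2/\langle\gamma_T\rangle$. Coning each of them off gives a simply connected space $X$ on which $G(r;\gamma)$ acts.

Put $\kappa=0.95$, and let $g$ be the flat metric of the maximal horosphere. Give each cone the metric $du^2+f(u)^2g$, where $f$ is smooth and convex, equals $\kappa u$ near the apex $u=0$, and gives the hyperbolic metric near the base. Away from the apices the sectional curvature is nonpositive. Near an apex, $X$ is the Euclidean cone on a flat cylinder of circumference $\kappa|\gamma_T|>2\pi$, and such a cylinder is CAT(1). So $X$ is CAT(0), by the theorems of Berestovskii and Cartan--Hadamard \cite[II.3.14, II.4.1]{BH}.

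Extend the tunnels of the chain radially to the apices. By \eqref{far} and the inequality $2\sqrt3\kappa>\pi$, successive tunnels meet at angle $\pi$. So the chain is an axis for $\alpha_s$ in $X$, made of lower tunnels. By the exchange, $\alpha_{s'}$ has an axis made of upper tunnels.

The diagram $P$ shows that nonzero powers of $\alpha_s$ and $\alpha_{s'}$ are conjugate in $G(r;\gamma)$. So suitable translates of the two axes coincide or bound a flat strip \cite[II.2.13, II.6.8]{BH}. A flat strip is impossible, since the axes pass through the hyperbolic part of $X$. They cannot coincide either, since the two tunnels are different geodesics of the knot complement. \qed

\section{Proof of Theorems~\ref{powers} and \ref{null}}\label{sec:last}

Sections~\ref{sec:general} and \ref{sec:eight} show that an admissible filling has no bad diagram.

\begin{proof}[Proof of Theorem~\ref{powers}]
If $\alpha_s$ is not peripheral, a null-homotopy of $\alpha_s^i$ gives a diagram whose only free component is an $\alpha$-curve. If $\alpha_s$ is peripheral, it is $\lambda_1$ or $\lambda_2$ by Lemma~\ref{reduction}. No nonzero multiple of it is a multiple of $\gamma_T$, so we get a diagram whose only free component is a cusp. Both diagrams are bad, which proves (1).

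By (1), a counterexample to (2) gives a diagram whose free components are an $\alpha$-curve and a cusp. A counterexample to (3) gives one whose free components are two $\alpha$-curves not cobounding an annulus in $S^3-K(r)$. These diagrams are bad as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{null}]
If $\alpha_s$ is not null-homotopic in $S^3-K(r)$, it is homotopic there to a loop with slope in $I(r)$, and Theorem~\ref{powers}(1) applies. The converse is clear.
\end{proof}

\end{document}
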